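\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\ho}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\bF}{\breve F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sS}{\mathsf S}
\newcommand{\sH}{\mathsf H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On typical representations and the inertial local Langlands
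correspondence for quasi-split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $G$ be a tamely ramified quasi-split group over a non-Archimedean local
field whose residue characteristic is odd and prime to the order of the Weyl
group. Fix a very special parahoric subgroup $K$, for instance a hyperspecial
one. We show that every inertial $L$-parameter, of any depth, is detected by a
representation of this one group $K$, with multiplicity one when its
centraliser is abelian. For unramified $G$ and large residue field, we show
that Swan conductors of the adjoint representation determine which members of
Kaletha's packets contain typical representations of $K$. We also classify
these typical representations when the underlying torus is unramified, which
includes all principal series components.
\end{abstract}
\maketitle

\section{Introduction}

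Let $F$ be a non-Archimedean local field with ring of integers $\mathfrak o$
and residue field $k$, of characteristic $p$ and cardinality $q$. Let
$P_F\subset I_F\subset W_F$ be the wild inertia, inertia and Weil groups. For
${\rm GL}_n(F)$, the restriction to $I_F$ of the parameter of an irreducible
representation can be read from its restriction to ${\rm GL}_n(\mathfrak o)$.
The representations of ${\rm GL}_n(\mathfrak o)$ which do this are called
typical. They come from the types of Bushnell and Kutzko \cite{BK99,SZ}.
Henniart \cite{He} classified them for $n=2$, Pa\v sk\=unas \cite{Pa} for
cuspidal components, and Nadimpalli \cite{Na0,Na} for depth-zero components,
principal series components and $n=3$, with mild restrictions on $q$. For the
Breuil--M\'ezard conjecture and for patching \cite{EG,CEG} it matters that all
of them are representations of the \emph{same} compact group, since one
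compares their reductions modulo $p$.

For other groups this feature is lost at the level of Bernstein components.
Types live in various maximal compact subgroups, and already for
${\rm SL}_2(F)$ some cuspidal components have no typical representation of
${\rm SL}_2(\mathfrak o)$. Accordingly, the work of Latham and Nevins
\cite{La17,LN} and the inertial correspondence of \cite{La21} let the compact
group vary. For a fixed hyperspecial subgroup, Deligne--Lusztig
representations serve in depth zero (see \cite{GHS}), and there are
classification results for depth-zero components of split classical groups
\cite{MN} and for ${\rm Sp}_4$ \cite{AG}. In this article we show that one
compact group suffices in every depth, once Bernstein components are replaced
by inertial parameters.

Throughout, $G$ is a quasi-split connected reductive $F$-group which splits
over a tame extension, and \textbf{$p$ is odd and does not divide the order of
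the absolute Weyl group $W$ of $G$}. Let $\bF$ be the completed maximal
unramified extension of $F$. We fix a point $o$ of the building of $G(F)$ which
is special over $\bF$, and put $K=G(F)_{o,0}$. Such points always exist, and
every hyperspecial subgroup is of this form. For an irreducible smooth complex
representation $\pi$ of $G(F)$, let $\varphi_\pi:W_F\to{}^LG$ be its
semisimple Fargues--Scholze parameter \cite{FS}. An \emph{inertial parameter}
is the restriction to $I_F$ of a semisimple parameter, up to
$\hat G$-conjugacy.

\begin{definition}
An irreducible smooth representation $\sigma$ of $K$ is \emph{typical} for the
inertial parameter $\tau$ if $\varphi_\pi|_{I_F}\simeq\tau$ for every
irreducible $\pi$ with $\ho_K(\sigma,\pi)\ne0$.
\end{definition}

\begin{theorem}\label{A}
For every inertial parameter $\tau$ there is a finite-dimensional smooth
representation $\sigma(\tau)$ of $K$ with the following properties.
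\begin{enumerate}
\item For any semisimple parameter $\varphi$, we have
$\varphi|_{I_F}\simeq\tau$ if and only if some irreducible $\pi$ with
$\varphi_\pi\simeq\varphi$ satisfies $\ho_K(\sigma(\tau),\pi)\neq0$. In
particular, all constituents of $\sigma(\tau)$ are typical for $\tau$.
\item If the centraliser of $\tau$ in $\hat G$ is abelian, then
\[
\sum_{\varphi_\pi\simeq\varphi}\dim\ho_K(\sigma(\tau),\pi)=
\begin{cases}1&\text{if }\varphi|_{I_F}\simeq\tau,\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

The next question is which members of a packet are seen by $K$. By Kaletha
\cite{Ka21}, a parameter $\varphi$ comes from a Levi subgroup $L$, a torus $T$
and a character $\theta$ of $T(F)$. Each admissible embedding $j:T\to L$ gives
a cuspidal representation $\pi(j,\theta)$ of $L(F)$, possibly reducible (see
Section \ref{prelim}). Assume that $G$ is unramified and that $K$ is
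hyperspecial. The Kostant section provides a base point $j_0$ (see \S\ref{calc}),
and $\inv(j_0,j)\in H^1(F,T)$ is a character of $\hat T^{W_F}$. For regular
parameters this character is the label of $\pi(j,\theta)$ in its packet.

Let $S$ be the maximal unramified subtorus of $T$, let $M$ be its centraliser
in $G$, and let $\hat Z\subset\hat T$ be the centre of $\hat M$. Each non-zero
weight $b$ of $\hat Z$ on $\hat{\mathfrak g}=\Lie\hat G$ has a weight space
$\hat{\mathfrak g}_b$ which is stable under $\varphi(I_F)$. Call a Frobenius
orbit of such weights \emph{symmetric} if it is stable under $b\mapsto-b$. We
define a quadratic character of $\hat Z^{W_F}$ by
\[
\varepsilon_\varphi(s)=\prod_b b(s)^{\Sw(\hat{\mathfrak g}_b)},
\]
where $b$ runs over representatives of the symmetric orbits and $\Sw$ is the
Swan conductor. In the next two theorems, $q_0$ is a constant depending only on
the absolute root datum of $G$, and $\tau=\varphi|_{I_F}$.

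\begin{theorem}\label{B}
Let $G$ be unramified, $K$ hyperspecial and $q>q_0$. Let $\pi_L$ be an
irreducible constituent of $\pi(j,\theta)$. Some representation in the
Bernstein component $[L,\pi_L]$ contains a representation of $K$ typical for
$\tau$ if and only if
\[
\inv(j_0,j)|_{\hat Z^{W_F}}=\varepsilon_\varphi .
\]
In that case every irreducible representation in the component contains one.
\end{theorem}

In depth zero $\varepsilon_\varphi=1$, in accordance with the theorem of
DeBacker and Reeder \cite[\S6]{DR09} relating genericity to hyperspecial
vertices. For ${\rm SL}_2$ and a character of depth $r$ of the unramified
elliptic torus, $\varepsilon_\varphi$ is trivial exactly when $r$ is even.

\begin{theorem}\label{C}
Let $G$ be unramified, $K$ hyperspecial and $q>q_0$, and assume that $T$ is
unramified. Exactly one $L(F)$-conjugacy class of embeddings satisfies the
condition of Theorem \ref{B}. It contains an embedding $j$ for which
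$\pi(j,\theta)$ has a Kim--Yu cover $(J,\lambda)$ with $J\subset K$. If $P$ is
a parabolic subgroup with Levi factor $L$ and $\sigma$ is typical for $\tau$,
then
\[
\dim\ho_K\bigl(\sigma,i_P^G\pi(j,\theta)\bigr)=\dim\ho_K\bigl(\sigma,\ind_J^K\lambda\bigr).
\]
\end{theorem}

Taking $L=T$ classifies the typical representations in all principal series
components of all unramified groups, for large $q$. For ${\rm GL}_n$ this is a
theorem of \cite{Na}, proved there for $q>3$ and all $p$. We do not assert
uniqueness for ramified $T$, and we do not treat the monodromy operator.

Let us outline the proofs. The main step is geometric. We show that every tame
maximal torus has a stable conjugate for which the groups in Yu's construction
can be placed inside $K$. For unramified and maximally unramified tori, one can
arrange that $o$ itself is the point attached to the torus; see \cite{DR09},
\cite[\S3.4]{Ka19} and \cite[Lemma 5.6]{CO}. For a general tame torus this is
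impossible. We take instead a conjugate of $o$ in the building of $M$ which is
as close as possible to the building of $T$. Reflections show that such a point
has the required property, and twisting Frobenius by an element of $T(\bF)$
makes it rational. The obstruction to doing this without a twist is computed
with a formula of Goresky, Kottwitz and MacPherson \cite{GKM}. To eliminate
atypical representations we twist by tame characters, an idea from
\cite{He,Pa,Na}. Here we use an alternating sum of such twists, whose character
is supported on very regular elements.

\section{Preliminaries}\label{prelim}

We write $\cB(\cdot)$ for extended Bruhat--Tits buildings and refer to
\cite{KP} for their theory. The valuation is normalised by
$\val(F^\times)=\mathbb Z$, and $\Fr$ is the Frobenius of $\bF/F$. Compact
induction is denoted by $\ind$, and normalised parabolic induction by $i_P^G$.
A Levi subgroup of $G$ is always taken to contain a fixed maximal split torus
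whose apartment contains $o$.

\subsection{Parameters and cuspidal representations}\label{kal}

We recall the results of \cite[\S\S3--4]{Ka21}, normalised as in
\cite[\S4.4]{FKS}. A semisimple parameter of $G$ comes from a discrete
parameter $W_F\to{}^LL$ of some Levi subgroup $L$. Such a discrete parameter
gives a tame torus $T$, a stable class of \emph{admissible} embeddings
$j:T\to L$ with elliptic maximal image, and a non-singular character $\theta$
of $T(F)$. It is the composite of the parameter of $\theta$ with an
$L$-embedding of ${}^LT$ which depends only on $\theta|_{T(F)_{0+}}$.
Conversely, every such triple $(L,T,\theta)$ gives a discrete parameter of
$L$. We call the triple a \emph{datum}, and we write $\varphi(\theta)$ for the
resulting parameter of $L$ or of $G$.

Fix $j$ and identify $T$ with $j(T)$. Let $\Phi$ be the set of absolute roots
of $T$ in $G$, and let $S$ be the maximal unramified subtorus of $T$. For
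$\alpha\in\Phi$, let $r_\alpha\geq0$ be the depth of
$\theta\circ N_{F'/F}\circ\alpha^\vee$, where $F'$ is a tame splitting field of
$T$. It is also the ramification break of $P_F$ on the root space of
$\alpha^\vee$ in $\hat{\mathfrak g}$. The roots with $r_\alpha=0$ define a
twisted Levi subgroup $G^0$, and we put $L^0=G^0\cap L$. The centraliser of
$\varphi(\theta)(P_F)$ in $\hat G$ is the Levi subgroup $\hat G^0\supset\hat T$
with roots the $\alpha^\vee$ such that $r_\alpha=0$ \cite[\S5.2]{Ka19}.
Non-singularity means the following.
\begin{itemize}
\item[(N1)] No root of $L^0$ is trivial on $S$.
\item[(N2)] For every root $a$ of $S$ in $L^0$, the character
$\theta\circ N\circ a^\vee$ is non-trivial on the units of the splitting field
of $S$. Here $N$ is the norm from that field.
\end{itemize}
The roots outside $L$ are non-trivial on the split part of $T$, so (N1) holds
for $G^0$ as well.

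Let $x\in\cB(T,F)$. A Howe factorisation of $\theta$ \cite[\S3.6]{Ka19}, with
depth-zero part $\theta_{-1}$, and Yu's construction \cite{Yu,Fi,FKS} give a
compact open subgroup $J_L$, independent of $x$, with
\[
L^0(F)_{x,0}\subset J_L\subset L^0(F)_{x,0}L(F)_{x,0+}.
\]
The quotient of $J_L$ by a normal pro-$p$ subgroup is $\sH(k)$, where $\sH$ is
the reductive quotient of $L^0(F)_{x,0}$. The torus $S$ reduces to an elliptic
maximal torus $\sS$ of $\sH$, and $\sS(k)=T(F)_0/T(F)_{0+}$. Put
\[
\lambda_L(\theta)=\pm R_{\sS}^{\sH}(\theta_{-1})\otimes\kappa_L .
\]
The first factor is a cuspidal Deligne--Lusztig representation, and $\kappa_L$
is the twisted Heisenberg--Weil representation. The representation
$\lambda_L(\theta)$ has a natural extension $\tilde\lambda_L(\theta)$ to
$T(F)J_L$, and
\[
\pi(j,\theta)=\ind_{T(F)J_L}^{L(F)}\tilde\lambda_L(\theta)
\]
is a finite sum of irreducible cuspidal representations.

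If $\chi$ is a character of $T(F)/T(F)_{0+}$, replacing $\theta$ by
$\theta\chi$ replaces $\theta_{-1}$ by $\theta_{-1}\chi$. It leaves $J_L$,
$\kappa_L$ and the $L$-embedding unchanged. Let $\cX$ be the character group of
$T(F)J_L/J_L=T(F)/T(F)_0$. The correspondence for tori identifies $\cX$ with
$H^1(W_F/I_F,\hat T^{I_F})$. For $\eta\in\cX$ we have
$\tilde\lambda_L(\theta\eta)=\tilde\lambda_L(\theta)\otimes\eta$ and
$\varphi(\theta\eta)|_{I_F}\simeq\varphi(\theta)|_{I_F}$.

We use only the following two properties of the map $\pi\mapsto\varphi_\pi$,
for $G$ and its Levi subgroups.
\begin{itemize}
\item[(P1)] It is compatible with normalised parabolic induction, and with the
action of $N_G(L)(F)$ on the representations of $L(F)$
\cite[Theorem I.9.6]{FS}.
\item[(P2)] Every constituent of $\pi(j,\theta)$ has parameter
$\varphi(\theta)$. This is a theorem of Cotner and Feng
\cite[Theorem 1.1.1]{CF}.
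\end{itemize}

\subsection{Covers}\label{cov}

Choose a Howe factorisation of $\theta$ relative to $G$
\cite[Proposition 3.6.7]{Ka19}. It restricts to one relative to $L$, after
repeated groups are merged. Suppose that $x\in\cB(T,F)$ avoids a certain
locally finite union of hyperplanes. Kim and Yu \cite[\S3 and \S7]{KY}
construct a compact open subgroup $J$ of $G(F)$ with
\begin{equation}\label{J}
J_L\subset J\subset L^0(F)_{x,0}\,G(F)_{x,0+}.
\end{equation}
It is again an extension of $\sH(k)$ by a pro-$p$ group. It carries a
representation $\lambda(\theta)=\pm R_{\sS}^{\sH}(\theta_{-1})\otimes\kappa$,
which is a sum of $G$-covers of the constituents of $\lambda_L(\theta)$. (The
sign character of \cite{FKS} can be absorbed in the depth-zero factor, so it
does not affect their theorem.) Neither $J$ nor $\kappa$ changes under the
twists $\chi$ above. By \cite[Theorem 7.9]{BK98}, for every smooth
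representation $\pi$ and every parabolic subgroup $P=LU$, we have
\begin{equation}\label{jac}
\ho_J(\lambda(\theta),\pi)\simeq\ho_{J_L}(\lambda_L(\theta),\pi_U),
\end{equation}
where $\pi_U$ is the normalised Jacquet module.

\begin{lemma}\label{type}
An irreducible representation $\pi$ of $G(F)$ satisfies
$\ho_J(\lambda(\theta),\pi)\neq0$ if and only if its cuspidal support is
represented by a constituent of $\pi(j,\theta\eta)$ for some $\eta\in\cX$. In
that case $\varphi_\pi\simeq\varphi(\theta\eta)$. In particular, if
$J\subset K$, the constituents of $\ind_J^K\lambda(\theta)$ are typical for
$\varphi(\theta)|_{I_F}$.
\end{lemma}
\begin{proof}
Let $\pi'$ be an irreducible representation of $L(F)$. The abelian group
$T(F)/T(F)_0$ acts on the finite-dimensional space
$\ho_{J_L}(\lambda_L(\theta),\pi')$. This space is therefore non-zero if and
only if it has an eigenvector, that is, if and only if $\pi'$ is a quotient of
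some $\pi(j,\theta\eta)$. Now use \eqref{jac}, (P1) and (P2).
\end{proof}

\section{Tame tori and special vertices}\label{geom}

In this section $T$ is any tame maximal $F$-torus of a Levi subgroup $L$. As
before, $S$ is its maximal unramified subtorus, and $M=Z_G(S)$. Then
$M\subset L$, and $M$ is a Levi subgroup of $G$ over $\bF$ whose maximal split
central torus is $S$.

\subsection{Some auxiliary sets}

Fix a metric on $\cB(G,\bF)$ invariant under $G(\bF)$ and $\Fr$. With
$V=X_*(S)\otimes\mathbb R$, we have
\[
\cB(M,\bF)=\cB^{\rm red}(M,\bF)\times V,\qquad \cB(T,\bF)=\{\bar x\}\times V,
\]
where the first product is orthogonal and the point $\bar x$ is fixed by
$T(\bF)$ and by $\Fr$.

Let $\breve K=G(\bF)_{o,0}$ and $\cY=G(\bF)/\breve K$. We denote the base point
of $\cY$ by $o$ as well. The set $\cY$ maps to $\cB(G,\bF)$, and the stabiliser
of $y\in\cY$ is the parahoric subgroup $G(\bF)_{y,0}$. Distances between points
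of $\cY$ are measured in the building. Let $\cY_M$ and $\cY_L$ be the inverse
images of $\cB(M,\bF)$ and $\cB(L,\bF)$.

\begin{lemma}\label{trans}
The group $M(\bF)$ acts transitively on $\cY_M$. Likewise $\cY_L=L(\bF)\,o$.
\end{lemma}
\begin{proof}
Let $y,y'\in\cY_M$. We may assume that both lie over the apartment of one
maximal $\bF$-split torus $A$ of $M$. Since $G(\bF)_{y,0}$ acts transitively on
the apartments containing $y$, we have $y'=ny$ with $n\in N_G(A)(\bF)$. Since
$y$ is special, $n$ lies in $Z_G(A)(\bF)\,G(\bF)_{y,0}$. Finally
$Z_G(A)\subset M$. The same proof applies to $L$.
\end{proof}

Let $M'$ be the kernel of the surjective Kottwitz homomorphism
$M(\bF)\to\pi_1(M)_{I_F}$. Every closed alcove of $\cB^{\rm red}(M,\bF)$ is a
strict fundamental domain for $M'$. The stabilisers of points in $M'$ are the
parahoric subgroups, and $M(\bF)_{y,0}=M(\bF)\cap G(\bF)_{y,0}$ for
$y\in\cY_M$ \cite[Lemma 4.1.1]{HR}. Hence
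\[
\cC=M'\backslash\cY_M
\]
is a torsor under $\pi_1(M)_{I_F}$. We call its elements \emph{classes}. The
maps $T(\bF)\to X_*(T)_{I_F}\to\pi_1(M)_{I_F}$ are surjective, so
\begin{equation}\label{Ttrans}
T(\bF)\text{ acts transitively on }\cC.
\end{equation}

\begin{definition}
A point of $\cY_M$ is \emph{nearest} if its distance to $\cB(T,\bF)$ is minimal
among all points of $\cY_M$. The torus $T$, or its embedding in $L$, is
\emph{adapted} if $o$ lies in $\cY_M$ and is nearest.
\end{definition}

\subsection{Existence of adapted embeddings}

\begin{lemma}\label{fixed}
Let $t\in T(\bF)$ and $c\in\cC$ satisfy $t\Fr(c)=c$. Then $c$ contains a
nearest point $y$ with $t\Fr(y)=y$.
\end{lemma}
\begin{proof}
The map $t\Fr$ fixes $\bar x$. It induces a surjective endomorphism of the
reductive quotient of the parahoric subgroup of $M(\bF)$ at $\bar x$. Such an
endomorphism preserves a Borel subgroup \cite[Theorem 7.2]{St}. Hence $t\Fr$
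preserves a closed alcove $\mathfrak a$ of $\cB^{\rm red}(M,\bF)$ containing
$\bar x$. The class $c$ has exactly one point $y$ over $\mathfrak a$, so
$t\Fr(y)=y$.

The distance from a point of $\cY_M$ to $\cB(T,\bF)$ is the distance from its
image in $\cB^{\rm red}(M,\bF)$ to $\bar x$. The folding map of this building
onto $\mathfrak a$ fixes $\bar x$ and does not increase distances. So $y$
minimises the distance within $c$. By \eqref{Ttrans}, the minimum is the same
for all classes.
\end{proof}

\begin{proposition}\label{adapt}
There is $g\in L(\bF)$ such that $\Ad(g^{-1}):T\to L$ is defined over $F$ and
is adapted. If $\Fr$ fixes a class in $\cC$, we may take $g\in L(F)$.
\end{proposition}
\begin{proof}
Take any class $c$. By \eqref{Ttrans} there is $t\in T(\bF)$ with
$t\Fr(c)=c$. If $\Fr$ fixes some class, take that class and $t=1$. Let $y$ be
as in Lemma \ref{fixed}, and write $y=go$ with $g\in L(\bF)$. Then
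$g^{-1}t\Fr(g)$ lies in $L(\bF)\cap\breve K=L(\bF)_{o,0}$. By Lang's theorem
for this parahoric subgroup, we may change $g$ on the right so that
$t=g\Fr(g)^{-1}$. For $u\in T(\bF)$ we then have
\[
\Fr(g^{-1}ug)=g^{-1}t\Fr(u)t^{-1}g=g^{-1}\Fr(u)g .
\]
So $\Ad(g^{-1})|_T$ is defined over $F$. It is adapted because $go$ is nearest
for $T$.
\end{proof}

\subsection{Compact open subgroups contained in \texorpdfstring{$K$}{K}}

\begin{proposition}\label{inside}
Suppose that $T$ is adapted. Let $H\supset T$ be a twisted Levi subgroup of $G$
with $Z_H(S)=T$. Then
\[
H(F)_{x,0}\,G(F)_{x,0+}\subset K
\]
for all $x$ in a non-empty open subset of $\cB(T,F)$.
\end{proposition}
\begin{proof}
Let $x_0$ be the point of $\cB(T,\bF)$ closest to $o$. It is unique, so it lies
in $\cB(T,F)$. Choose a maximal $\bF$-split torus $A$ of $M$ whose apartment
contains $o$ and $x_0$. This apartment contains $\cB(T,\bF)=x_0+V$. Let $\psi$
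be an affine root of $(G,A)$ with gradient $a$. Let $n\in N_G(A)(\bF)$ induce
the reflection in the wall $\psi=0$. Note that $no\in\cY_M$. We claim:
\begin{enumerate}
\item if $\psi(x_0)>0$, then $\psi(o)\geq0$;
\item if $\psi(x_0)=0$ and $a$ is non-trivial on $S$, then $\psi(o)=0$.
\end{enumerate}
If (1) failed, $no$ would be strictly closer to $x_0$ than $o$ is, and $o$
would not be nearest. In case (2), the points $o$ and $no$ are at the same
distance from $x_0$. As $o$ is nearest, $x_0$ is also the point of $x_0+V$
closest to $no$. Hence $o-no$ is orthogonal to $V$. If $\psi(o)\ne0$, this
vector is a non-zero multiple of $a^\vee$, and so $a$ vanishes on $V$. This
proves (2).

Let $x\in\cB(T,F)$ be so close to $x_0$ that $\psi(x)\geq0$ implies
$\psi(x_0)\geq0$ for all $\psi$. If $a$ is trivial on $S$, then
$\psi(x)=\psi(x_0)$. So (1) and (2) give $\psi(o)\geq0$ in each of the
following two cases:
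\[
\psi(x)>0;\qquad\qquad \psi(x)\geq0\text{ and }a|_S\neq1 .
\]
The first case shows that $G(\bF)_{x,0+}\subset\breve K$. The second shows that
the stabiliser of $x$ in $N(\bF)$ lies in $\breve K$, whenever $MN$ is a
parabolic subgroup of $G$ over $\bF$ with Levi factor $M$.

The torus $S$ is a maximal $\bF$-split torus of $H$, with centraliser $T$. So
$H(\bF)_{x,0}$ is generated by $T(\bF)_0$ and by elements of the root subgroups
of $(H,S)$ which fix $x$. Each of these root subgroups lies in some $N$ as
above. Finally $T(\bF)_0=S(\bF)_0T(\bF)_{0+}$, where
$S(\bF)_0\subset A(\bF)_0\subset\breve K$ and, as $T$ is tame,
$T(\bF)_{0+}\subset G(\bF)_{x,0+}$. Taking $\Fr$-fixed points completes the
proof.
\end{proof}

\section{Existence of typical representations}\label{exist}

Let $(L,T,\theta)$ be a datum. By Proposition \ref{adapt}, there is an adapted
admissible embedding $j$. By (N1), Proposition \ref{inside} applies to $H=L^0$.
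Choose $x$ in the open set that it provides and outside the hyperplanes of
\S\ref{cov}. Then $J\subset K$ by \eqref{J}. We put
\[
\sigma(\theta)=\ind_J^K\lambda(\theta).
\]

\begin{proof}[Proof of Theorem \ref{A}]
Consider the data with $\varphi(\theta)|_{I_F}\simeq\tau$. There are finitely
many groups $L$, each has finitely many stable classes of tame maximal tori,
and the depth of $\theta$ is bounded by the largest break of $\tau$. So these
data fall into finitely many classes under isomorphism and twisting by $\cX$.
Let $\sigma(\tau)$ be the sum of the representations $\sigma(\theta)$ over a
set of representatives. By Lemma \ref{type}, its constituents are typical for
$\tau$. Any parameter extending $\tau$ is $\varphi(\theta\eta)$ for one of the
representatives and some $\eta\in\cX$. By the same lemma, any irreducible
subquotient of $i_P^G\pi(j,\theta\eta)$ has this parameter and contains a
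constituent of $\sigma(\theta)$. This proves (1).

Now assume that the centraliser $C$ of $\tau$ is abelian. Fix one datum, with
$\varphi(\theta)|_{I_F}=\tau$. The group $C$ contains $\hat T^{I_F}$ and lies
in $\hat G^0$. By (N1), no root of $\hat G^0$ is trivial on the identity
component of $\hat T^{I_F}$. As $C$ is abelian, it follows that
$C\subset\hat T$, and hence $C=\hat T^{I_F}$. Two extensions of $\tau$ differ
by a cocycle of $W_F/I_F$ with values in $C$, and an element conjugating one to
the other lies in $C$. Therefore
\begin{equation}\label{bij}
\eta\longmapsto\varphi(\theta\eta)\ \text{ is a bijection from $\cX$ to the
conjugacy classes of parameters extending }\tau .
\end{equation}
So in this case we may take $\sigma(\tau)=\sigma(\theta)$.

Put $\pi_\eta=\pi(j,\theta\eta)$. The quotient of the centraliser of
$\varphi(\theta\eta)$ in $\hat L$ by $\hat T^{W_F}$ is the stabiliser of
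$\theta\eta$ in the rational Weyl group of $(L,T)$. When this stabiliser is
trivial, $\pi_\eta$ is irreducible. (Both facts are in
\cite[\S\S3--4]{Ka21}.) Here the quotient is trivial, since $C\subset\hat T$.
By \eqref{bij} and (P2), the irreducible representations $\pi_\eta$ are
pairwise non-isomorphic.

The group $T(F)/T(F)_0$ acts on $\ho_{J_L}(\lambda_L(\theta),\pi_\eta)$. The
action is semisimple, because the image of the centre of $L(F)$ has finite
index and acts by scalars. The eigenspaces are the spaces
$\ho_{L(F)}(\pi_{\eta'},\pi_\eta)$, for $\eta'\in\cX$. So this space has
dimension one. By \eqref{jac} and the geometric lemma,
\[
\dim\ho_J(\lambda(\theta),i_P^G\pi_\eta)=
\sum_{w\in N_G(L)(F)/L(F)}\dim\ho_{J_L}(\lambda_L(\theta),{}^w\pi_\eta).
\]
Suppose that the term of $w$ is non-zero. Then
${}^w\pi_\eta\simeq\pi_{\eta'}$ for some $\eta'$, and $\eta'=\eta$ by (P1) and
\eqref{bij}. By (P1) again, the coset of $\hat L$ in $N_{\hat G}(\hat L)$
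corresponding to $w$ contains an element centralising $\varphi(\theta\eta)$. As
$C\subset\hat L$, we get $w=1$. Hence
\begin{equation}\label{one}
\dim\ho_K(\sigma(\theta),i_P^G\pi_\eta)=1 .
\end{equation}
By Lemma \ref{type} and \eqref{bij}, an irreducible representation with
parameter $\varphi(\theta\eta)$ which contains a constituent of
$\sigma(\theta)$ is a subquotient of $i_P^G\pi_\eta$. So \eqref{one}
gives (2).
\end{proof}

\section{Components containing typical representations}

\textbf{From now on $G$ is unramified and $K$ is hyperspecial.} We fix a datum
$(L,T,\theta)$, and put $\varphi=\varphi(\theta)$, $\tau=\varphi|_{I_F}$ and
$K_L=K\cap L(F)$.

\subsection{The obstruction}

The group $M$ is split over $\bF$, so $I_F$ acts trivially on
$\pi_1(M)=X^*(\hat Z)$. For an admissible embedding $j$ and any class
$c\in\cC$, put
\[
{\rm ob}(j)=\Fr(c)-c\ \in\ \pi_1(M)_{\Fr}=X^*(\hat Z^{W_F}).
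\]
This is independent of $c$, and it vanishes if and only if $\Fr$ fixes a class.

Any other admissible embedding has the form $j'=\Ad(g^{-1})\circ j$ with
$g\in L(\bF)$, since $H^1(\bF,T)=0$. The element $t=g\Fr(g)^{-1}$ lies in
$T(\bF)$, and its class in $X_*(T)_{W_F}$ is $\pm\inv(j,j')$, with a sign
depending on conventions. Under $g$, the action of $\Fr$ on the classes for
$j'$ becomes the action of $t\Fr$ on the classes for $j$. Hence
\begin{equation}\label{twist}
{\rm ob}(j')={\rm ob}(j)\pm\inv(j,j')|_{\hat Z^{W_F}} .
\end{equation}

\subsection{Calculation of the obstruction}\label{calc}

The point $o$ gives a reductive model of $L$ over $\mathfrak o$, with Lie
algebra $\mathfrak l$. Fix a pinning over $\mathfrak o$. Let $\mathfrak b$ be
its Borel subalgebra, and let $f$ be the sum of its negative simple root
vectors.

Choose $\xi\in\Lie T(F)$ such that $\val d\alpha(\xi)=-r_\alpha$ for all roots
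$\alpha$ of $L$. Such an element exists when $q>|\Phi|$. Indeed, add the
generic elements of a Howe factorisation, viewed in $\Lie T(F)$ through a
perfect invariant form on $\mathfrak l$, to an element of
$\Lie S(\mathfrak o)$ whose reduction is killed by no root of $L^0$.

We use two properties of the Kostant section, which hold as $p\nmid|W|$
\cite[\S\S3--4]{Ri}. Every regular semisimple stable class in $\mathfrak l(F)$
meets $f+\mathfrak b(F)$. Also, the reduction of an element of
$f+\mathfrak b(\mathfrak o)$ is regular, and so lies in only finitely many
Borel subalgebras. By the first property there is an admissible embedding $j_0$
with $dj_0(\xi)\in f+\mathfrak b(F)$. This is our base point. (For toral
parameters, the Kostant section is what selects the generic member of a packet;
see \cite{DR10} and \cite[\S6.2]{Ka19}. We do not use this.)

\begin{proposition}\label{eps}
We have ${\rm ob}(j_0)=\varepsilon_\varphi$.
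\end{proposition}
\begin{proof}
Identify $T$ with $j_0(T)$. Let $\varpi$ be a uniformiser, let $2\rho^\vee$ be
the sum of the positive coroots of the pinning, and let $m$ be large. The
conjugate of $\xi'=\varpi^{2m}\xi$ by $(2\rho^\vee)(\varpi^m)\in L(F)$ lies in
$f+\mathfrak b(\mathfrak o)$. Conjugating $j_0$ by $L(F)$ does not change
${\rm ob}(j_0)$. So we may assume that $\xi'$ is integral with regular
reduction.

Let $Q=MN$ be a parabolic subgroup of $L$ over $\bF$, and let $\Phi(N)$ be the
set of absolute roots of $T$ in $N$. By the Iwasawa decomposition, the orbit
$N(\bF)o$ meets $\cY_M$ in a single point $y_Q$. Let $c_Q$ be its class. We
have $\Fr(c_Q)=c_{\Fr Q}$. For a second parabolic subgroup $Q'=MN'$, we claim
that
\begin{equation}\label{gkm}
c_Q-c_{Q'}=\sum_{\alpha\in\Phi(N)\setminus\Phi(N')}\val(d\alpha(\xi'))\,\alpha^\vee
\quad\text{in }\pi_1(M)\otimes\mathbb Q .
\end{equation}
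Here the Kottwitz map is normalised to send $\mu(\varpi)$ to $\mu$. This is the
formula of \cite{GKM}. We include a proof valid over any $F$.

It suffices to pair both sides with the characters of $M$. Pass to a finite
extension of $\bF$ splitting $T$. Choose Borel subgroups $B\subset Q$ and
$B'\subset Q'$ which contain $T$ and have the same intersection with $M$. The
points $y_B$ and $y_{B'}$ are obtained from $y_Q$ and $y_{Q'}$ by unipotent
elements of $M$, on which characters are trivial. So we may replace $Q,Q'$ by
$B,B'$. Using a minimal gallery, we may also assume that
$\Phi(B)\setminus\Phi(B')$ consists of a single root $\alpha$.

Let $M_\alpha N_\alpha$ be the parabolic subgroup generated by $B$ and $B'$.
Write $o=n\,u_\alpha(z)\,y_B$, with $n\in N_\alpha$ and with the root subgroup
$u_\alpha$ normalised at $y_B$. We may assume that $z=0$ or $\val z<0$. Put
$d=0$ in the first case and $d=-\val z$ in the second. A computation in
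${\rm SL}_2$ gives $c_B-c_{B'}=d\alpha^\vee$. The element $\Ad(n^{-1})\xi'$ is
integral with regular reduction at $u_\alpha(z)y_B$. Its component in
$\Lie M_\alpha$ is $\xi'$. So $\xi'$ is integral at this point. Its reduction
is not central in $\Lie M_\alpha$, since otherwise the reduction of
$\Ad(n^{-1})\xi'$ would lie in infinitely many Borel subalgebras. Now
\[
\Ad(u_\alpha(z)^{-1})\xi'=\xi'+z\,d\alpha(\xi')\,e_\alpha ,
\]
where $e_\alpha$ is the normalised root vector. Integrality gives
$\val d\alpha(\xi')\geq d$, and non-centrality gives equality. This proves
\eqref{gkm}.

We now group the coroots of $L$ outside $M$ according to their images $b$ in
$\pi_1(M)$. The coefficient of $b$ is
\[
n_b=\sum_{\alpha^\vee\mapsto b}\val d\alpha(\xi')
=2m\dim\hat{\mathfrak g}_b-\Sw(\hat{\mathfrak g}_b).
\]
(A coroot of $G$ with image $b$ is a coroot of $L$, since $M\subset L$.) The
integer $n_b$ is unchanged by $b\mapsto-b$ and by $\Fr$. Both sides of
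\eqref{gkm} lie in the kernel of $\pi_1(M)\to\pi_1(L)$, which is torsion-free.
So \eqref{gkm} holds in $\pi_1(M)$.

Write $b>0$ if $b$ comes from $\Phi(N)$, and $b<0$ otherwise. Taking
$Q'=\Fr Q$, we obtain
\[
-{\rm ob}(j_0)=\sum_{b>0,\ \Fr^{-1}b<0}n_b\,b\quad\text{in }\pi_1(M)_{\Fr}.
\]
On going once round a Frobenius orbit $O$, the sign changes equally often in
the two directions. If $O\neq-O$, the contributions of $O$ and $-O$ therefore
cancel. If $O=-O$, then half a turn takes $b$ to $-b$ and involves an odd
number of sign changes. So $O$ contributes an odd multiple of $n_bb$, and
$2b=0$ in $\pi_1(M)_{\Fr}$. Finally, every symmetric orbit of weights on
$\hat{\mathfrak g}$ comes from coroots of $L$, because the corresponding roots
vanish on the split part of $T$. Thus ${\rm ob}(j_0)=\varepsilon_\varphi$.
\end{proof}

\subsection{Elimination of atypical representations}

Fix an admissible embedding $j$. Let $\Sigma$ be the set of non-zero weights of
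$S$ on $\Lie G$. We call $s\in\sS(k)$ \emph{regular} if $a(s)\neq1$ for all
$a\in\Sigma$.

\begin{lemma}\label{chars}
There is a constant $q_0\geq|\Phi|$, depending only on the absolute root datum
of $G$, such that the following holds for $q>q_0$. There are characters
$\chi_a$ of $T(F)/T(F)_{0+}$, for $a\in\Sigma$, with $\chi_a$ trivial on the
kernel of $a$ in $\sS(k)$, such that for every non-empty $A\subset\Sigma$ and
$\chi_A=\prod_{a\in A}\chi_a$, the character $\theta\chi_A$ is non-singular and
$\varphi(\theta\chi_A)|_{I_F}\not\simeq\tau$.
\end{lemma}
\begin{proof}
The conditions depend only on restrictions to $\sS(k)$, so we choose the
$\chi_a$ in the character group $E$ of $\sS(k)$ and then extend them. The
constants $C_1$ and $C_2$ below depend only on the root datum.

By (N2), the set of $\chi\in E$ for which $\theta\chi$ is singular is a union
of at most $|\Phi|$ cosets of subgroups $Z_i$. None of these cosets contains
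$1$.

Next, at most $C_1$ characters $\chi\in E$ satisfy
$\varphi(\theta\chi)|_{I_F}\simeq\tau$. To see this, let $\gamma\in I_F$ lift a
generator of $I_F/P_F$. We have $\varphi(\theta\chi)=z\varphi$ for a tame
cocycle $z$ with values in $\hat T$. After changing $z$ by a coboundary, we may
assume that $z(\gamma)$ is fixed by $\gamma$, so that it commutes with
$\tau(\gamma)\in\hat G$. Fix a faithful representation of $\hat G$. If
$z(\gamma)\tau(\gamma)$ is conjugate to $\tau(\gamma)$, the eigenvalues of
$z(\gamma)$ are ratios of eigenvalues of $\tau(\gamma)$. This leaves boundedly
many possibilities for $z(\gamma)\in\hat T$. The element $z(\gamma)$ determines
$z|_{I_F}$, and hence $\chi$.

Let $E_a\subset E$ be the subgroup of characters trivial on $\ker a$. Let
$\sS_a$ be the quotient torus of $\sS$ whose character group is generated by
the Frobenius conjugates of $a$. Then $a$ is injective on $\sS_a(k)$. The
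kernel of $\sS\to\sS_a$ has at most $C_2$ components, since there are finitely
many possibilities for $(X^*(S),\Sigma)$. By Lang's theorem,
$|E_a|\geq(q-1)/C_2$.

Put $D=2^{|\Phi|+1}|\Phi|$. Whenever $1<[E_a:E_a\cap Z_i]\leq D$, replace $E_a$
by $E_a\cap Z_i$. Each $i$ is used at most once. At the end we have
$|E_a|\geq(q-1)/(C_2D^{|\Phi|})$, and each of these indices is $1$ or exceeds
$D$. Now choose the $\chi_a\in E_a$ independently and uniformly. Then $\chi_A$
is uniform in the subgroup $\prod_{a\in A}E_a$. It lies in a given non-trivial
coset of $Z_i$ with probability at most $1/D$. So the probability that some
non-empty $A$ fails is at most
\[
2^{|\Phi|}\Bigl(\frac{|\Phi|}{D}+\frac{C_1C_2D^{|\Phi|}}{q-1}\Bigr),
\]
which is less than $1$ for large $q$.
\end{proof}

We assume from now on that $q>q_0$, and we fix such characters. For any
quantity $u(\theta)$ with values in an abelian group, put
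\[
\Delta u=\sum_{A\subset\Sigma}(-1)^{|A|}u(\theta\chi_A),\qquad\chi_\emptyset=1 .
\]
The function $\sum_A(-1)^{|A|}\chi_A=\prod_a(1-\chi_a)$ vanishes on the
non-regular elements of $\sS(k)$. The character formula of Deligne and Lusztig
\cite[Theorem 4.2]{DL} therefore gives the following.
\begin{itemize}
\item[($*$)] The virtual characters $\Delta\lambda_L$ and $\Delta\lambda$
vanish on an element unless its image in $\sH(k)$ has semisimple part conjugate
to a regular element of $\sS(k)$.
\end{itemize}
For $s\in\sS(k)$, let $\tilde s\in S(\mathfrak o)$ be its lift of order prime
to $p$. If $s$ is regular, then $Z_G(\tilde s)^\circ=M$. For $y\in L(F)o$, let
$K_y$ be its stabiliser in $L(F)$.

\begin{lemma}\label{van}
Let $y\in L(F)o$. If the orbit $J_Ly$ does not meet $\cY_M$, then
$\Delta\lambda_L$ vanishes on $J_L\cap K_y$.
\end{lemma}
\begin{proof}
Suppose that it is non-zero at $h\in J_L\cap K_y$. The prime-to-$p$ part $h'$
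of $h$ is a limit of powers of $h$, so it lies in $J_L\cap K_y$. By ($*$) and
the Schur--Zassenhaus theorem, $h'$ is $J_L$-conjugate to $\tilde s$ for some
regular $s$. So $\tilde s$ fixes a point of $J_Ly$. As $\tilde s$ has order
prime to $p$, its fixed set in $\cB(L,F)$ is $\cB(M,F)$, by \cite{PY}. Hence
$J_Ly$ meets $\cY_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The character $\varepsilon_\varphi$ is quadratic. So by \eqref{twist} and
Proposition \ref{eps}, the condition in the theorem says that
${\rm ob}(j)=0$.

If ${\rm ob}(j)=0$, then $j$ is $L(F)$-conjugate to an adapted embedding, by
Proposition \ref{adapt}. So we may arrange that $J\subset K$. By Lemma
\ref{type}, every irreducible representation in the component contains a
constituent of $\ind_J^K\lambda(\theta)$, and these are typical for $\tau$.

Suppose now that ${\rm ob}(j)\neq0$. Then $\cY_M$ has no $\Fr$-fixed point, so
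Lemma \ref{van} applies to every $y\in L(F)o$. Let $\sigma$ be an irreducible
representation of $K$ occurring in the component. Since $G(F)=P(F)K$, it occurs
in $\ind_{P(F)\cap K}^K\sigma_L$ for some irreducible constituent $\sigma_L$ of
$\pi_L|_{K_L}$. By Mackey's formula, there is $y=go$ with $g\in L(F)$ such that
\[
\ho_{J_L\cap K_y}({}^g\sigma_L,\lambda_L(\theta))\neq0 .
\]
Since $\Delta\lambda_L$ vanishes on $J_L\cap K_y$, the same holds with
$\theta\chi_A$ in place of $\theta$, for some $A$ of odd cardinality. The
representation induced by $\lambda_L(\theta\chi_A)$ from $J_L\cap K_y$ to
$T(F)J_L\cap K_y$ is a sum of restrictions of representations
$\tilde\lambda_L(\theta\chi_A\eta)$, with $\eta\in\cX$. Hence $\sigma_L$ occurs
in some $\pi(j,\theta\chi_A\eta)$, and $\sigma$ occurs in
$i_P^G\pi(j,\theta\chi_A\eta)$. By (P1), (P2) and Lemma \ref{chars}, no
irreducible subquotient of this representation has inertial parameter $\tau$.
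So $\sigma$ is not typical for $\tau$.
\end{proof}

\section{Uniqueness of typical representations for unramified tori}

We keep the notation of the previous section, and we assume that $T$ is
unramified. Then $S=T=M$, and $T(F)/T(F)_0$ is torsion-free.

\begin{proof}[Proof of Theorem \ref{C}]
We have $\hat Z=\hat T$. By \eqref{twist}, two embeddings with vanishing
obstruction have trivial relative invariant, so they are $L(F)$-conjugate.
Adapted embeddings exist and have vanishing obstruction. This proves the first
assertion. Fix an adapted $j$ and a cover with $J\subset K$, as in Section
\ref{exist}.

Every compact subgroup of $T(F)J_L$ lies in $J_L$. So Mackey's formula reads
\begin{equation}\label{mackey}
\pi(j,\theta\chi_A)|_{K_L}=\bigoplus_{g\in T(F)J_L\backslash L(F)/K_L}
{}^{g^{-1}}\bigl(\ind_{J_L\cap K_{go}}^{K_{go}}\lambda_L(\theta\chi_A)\bigr).
\end{equation}
The $\Fr$-fixed points of $\cY_T=T(\bF)o$ form the single orbit $T(F)o$. By
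Lemma \ref{van}, only the trivial double coset survives the application of
$\Delta$. Put $B=J_L\,(U(F)\cap K)$, and inflate $\lambda_L$ to $B$. Inducing
from $P(F)\cap K$ to $K$, we get
\begin{equation}\label{DB}
\Delta\dim\ho_K\bigl(\sigma,i_P^G\pi(j,\theta)\bigr)=\langle\sigma,\Delta\lambda_L\rangle_B
\end{equation}
for every irreducible representation $\sigma$ of $K$. Here the right side is
the inner product of characters for the Haar measure of mass one.

We claim that
$\langle\sigma,\Delta\lambda_L\rangle_B=\langle\sigma,\Delta\lambda\rangle_J$.
Let $R$ be either $B$ or $J$. It is an extension of $\sH(k)$ by a pro-$p$ group
$R_+$. By the Schur--Zassenhaus theorem, the conjugacy classes of elements of
$R$ of order prime to $p$ correspond to the semisimple classes of $\sH(k)$. Let
$s\in\sS(k)$ be regular. Then $Z_R(\tilde s)$ maps onto $Z_{\sH(k)}(s)$, which
has order prime to $p$. The kernel is $Z_{R_+}(\tilde s)$. This is a pro-$p$
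subgroup of $N_G(T)(F)$ containing $T(F)_{0+}$, so it equals $T(F)_{0+}$, as
$p\nmid|W|$. Now let $\phi$ be a locally constant class function on $R$ whose
support is as in ($*$). Sorting the elements by their prime-to-$p$ parts in a
finite quotient of $R$ gives
\[
\int_R\phi=\sum_s\frac1{|Z_{\sH(k)}(s)|}\int_{T(F)_{0+}}\phi(\tilde su)\,du .
\]
Here $s$ runs over the regular elements of $\sS(k)$ up to $\sH(k)$-conjugacy,
and both measures have mass one. The elements $\tilde su$ lie in $J_L$, where
$\lambda$ and $\lambda_L$ agree. This proves the claim.

Together with \eqref{DB}, the claim gives
\[
\sum_{A\subset\Sigma}(-1)^{|A|}\dim\ho_K\bigl(\sigma,i_P^G\pi(j,\theta\chi_A)\bigr)
=\sum_{A\subset\Sigma}(-1)^{|A|}\dim\ho_K\bigl(\sigma,\ind_J^K\lambda(\theta\chi_A)\bigr).
\]
Suppose that $\sigma$ is typical for $\tau$. By Lemma \ref{chars}, the terms
with $A\neq\emptyset$ vanish. On the left this follows from (P1) and (P2). On
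the right it follows from Lemma \ref{type}, since $\sigma$ occurs in some
irreducible representation of $G(F)$. The remaining terms give the theorem.
\end{proof}

We finish with the analogue of the uniqueness theorems of Henniart and
Pa\v sk\=unas.

\begin{corollary}
Let $G$ be unramified, $K$ hyperspecial and $q>q_0$. Suppose that the
centraliser of $\tau$ is a maximal torus of $\hat G$, and let $(L,T,\theta)$ be
a datum with $\varphi(\theta)|_{I_F}\simeq\tau$. Then $\sigma(\tau)$ is
irreducible. It is the only representation of $K$ typical for $\tau$ which
occurs in any $i_P^G\pi(j',\theta\eta)$, with $j'$ admissible and $\eta\in\cX$.
\end{corollary}
\begin{proof}
We saw in Section \ref{exist} that the centraliser is $\hat T^{I_F}$. So $T$ is
unramified. By \eqref{mackey}, the restriction of $i_P^G\pi(j,\theta\eta)$ to
$K$ does not depend on $\eta$. By Lemma \ref{type}, it contains every
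constituent of $\sigma(\tau)=\sigma(\theta)$. Hence \eqref{one} forces
$\sigma(\tau)$ to be irreducible. Uniqueness follows from Theorems \ref{B}
and~\ref{C}.
\end{proof}

\end{document}
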